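\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[left=3cm, right=3cm, top=2cm, bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\rr}{\mathbb R}
\newcommand{\UU}{\mathcal U}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the generic Lyapunov instability of Milnor attractors in domains of persistent tangency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
I.~Shilin showed that the Milnor attractor is generically Lyapunov unstable in any open subset of $\Diff^r(M)$, $r\ge1$, where homoclinic tangencies of a sectionally dissipative saddle are dense. We give a short proof of this theorem, in every dimension and for every $r$. The new step is that one unfolding turns a tangency of a saddle whose multipliers satisfy $\lambda\s^{1+\kappa}<1$ into a tangency of a saddle with $\lambda\s^{1+2\kappa}<1$, and the stable manifold of the new saddle automatically crosses the unstable manifold of the old one. From hyperbolic dynamics we use only the stable manifold theorem, the inclination lemma and Sternberg's linearization theorem.
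\end{abstract}

\section{Introduction}

An attractor defined through a trapping region keeps nearby orbits nearby. An attractor defined through the behavior of typical orbits may fail to do so, and this note concerns a situation in which the failure is generic. Throughout, $M$ is a smooth closed Riemannian manifold of dimension $m\ge2$ equipped with its volume, and $1\le r\le\infty$.

\begin{defin}[Milnor attractor, \cite{M}]
The \emph{Milnor attractor} $A_M(F)$ of a diffeomorphism $F$ is the least closed set $A\subset M$ such that $\omega(z)\subset A$ for almost every $z\in M$.
\end{defin}

\begin{defin}
An invariant set is \emph{Lyapunov stable} if each of its neighborhoods contains all forward images of some smaller neighborhood. Otherwise it is \emph{Lyapunov unstable}.
\end{defin}

For instance, if a circle diffeomorphism has exactly one fixed point, then this point is its Milnor attractor and is unstable. That example disappears under perturbation. The main theorem of \cite{S} provides instability on a residual set. Its terms are recalled in Section~\ref{sec:prelim}.

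\begin{thm}[Shilin, \cite{S}]\label{thm:main}
Let $U\subset\Diff^r(M)$ be open, and let $p(F)$ be a sectionally dissipative periodic saddle depending continuously on $F\in U$. Assume that $p(F)$ has a homoclinic tangency for a dense set of $F\in U$. Then $A_M(F)$ is Lyapunov unstable for all $F$ in a residual subset of $U$.
\end{thm}

Open sets of this kind come from the work of S.~Newhouse \cite{N1,N2} and of J.~Palis and M.~Viana \cite{PV}.

The difficulty of the theorem lies in the \emph{capture lemma}: a tangency can be perturbed so that the unstable manifold of $p$ enters the basin of a sink. Let $\s$ and $\lambda$ be the moduli of the expanding and the weakest contracting multipliers of $p$. When $\lambda\s^2<1$, the capture is easy; see \cite[Lemma~2.2]{N3} and \cite[\S5.2]{S}. The theorem, however, assumes only $\lambda\s<1$. For surfaces, as is pointed out in \cite{S}, the lemma follows from a theorem of J.~C.~Tatjer and C.~Sim\'o \cite{TS}.

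In arbitrary dimension, Shilin passes to an auxiliary saddle with $\lambda\s^2<1$, found where the renormalized return map is close to $Y\mapsto Y^2-2$. The same saddle is used to strengthen dissipation on surfaces in the recent paper \cite[\S2.1]{KLNS}. The renormalization describes its invariant manifolds only in a tiny box, so it is hard to connect this saddle to $p$. For that, \cite[\S5.3]{S} relies on Sections~5 and~6 of \cite{PV}, together with a chain of preparatory bifurcations. These control the weakest contracting multiplier, the side of the tangency, the sign of a determinant and the position of transverse homoclinic points.

We keep Shilin's idea of changing the saddle, but take a different one, at a much coarser scale. Its stable manifold contains a disk that runs across the whole linearizing neighborhood of $p$, so the connection with $p$ is immediate. The new saddle need not satisfy $\lambda\s^2<1$. It is, however, twice as dissipative as $p$ (Lemma~\ref{lem:double}), and finitely many repetitions bring us to the easy case. Neither the results of \cite{PV} nor the preparatory bifurcations are needed, and we do not use tangencies of high order \cite{MT}.

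The contribution of this note is Lemma~\ref{lem:double} and its iteration. Sections~\ref{sec:suff}, \ref{sec:reduction} and~\ref{sec:easy} reprove the short steps of \cite{S}, with the Baire argument of \cite{N1}. The study of return maps near a tangency goes back to N.~K.~Gavrilov and L.~P.~Shilnikov \cite{GS}; for their rescaling see \cite{PT,PV}. The $C^1$ dichotomy on dominated splittings, also proved in \cite{S}, is a separate result and is not treated here.

\section{Preliminaries}\label{sec:prelim}

All saddles and sinks are periodic and hyperbolic. The symbols $W^s(p)$ and $W^u(p)$ denote the invariant manifolds of the \emph{whole orbit} of $p$. Likewise, the basin of a sink is the basin of its orbit. A \emph{homoclinic tangency} of $p$ is a non-transverse intersection of $W^s(p)$ and $W^u(p)$. We write $p(G)$ for the hyperbolic continuation of $p$, and the continuous dependence in Theorem~\ref{thm:main} is understood in this sense.

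\begin{defin}
Let a saddle have exactly one expanding multiplier. Let $\s$ be its modulus, and let $\lambda$ be the largest modulus of the other multipliers. The saddle is \emph{sectionally dissipative} if $\lambda\s<1$. For $\kappa>0$, it is \emph{$\kappa$-dissipative} if
$$\lambda\s^{1+\kappa}<1.$$
\end{defin}

These conditions are open, and they can be checked using any multiple of the period. Every sectionally dissipative saddle is $2^{-k}$-dissipative for some integer $k\ge0$. The $1$-dissipative saddles are called \emph{extremely dissipative} in \cite{S}.

We use three classical facts. For the first two see \cite[Ch.~2]{PM}, and for the third see \cite{St}.

\begin{itemize}
\item[(F1)] \emph{Stable manifold theorem.} Hyperbolic periodic orbits persist under $C^1$-small perturbations, and compact parts of their invariant manifolds vary continuously in the $C^1$ topology. In particular, transverse intersections of these manifolds persist, and so does an intersection of an unstable manifold with the basin of a sink.
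\item[(F2)] \emph{Inclination lemma.} If $p$ and $s$ are saddles and $W^u(p)$ has a transverse intersection with $W^s(s)$, then $W^u(s)\subset\overline{W^u(p)}$.
\item[(F3)] \emph{Sternberg's theorem.} A $C^\infty$ diffeomorphism is $C^\infty$ conjugate to its linear part near a hyperbolic fixed point whose multipliers $\rho_i$ are non-resonant. This means that $\rho_i\ne\prod_j\rho_j^{k_j}$ for all $i$ and all integers $k_j\ge0$ with $\sum k_j\ge2$.
\end{itemize}

We also need invariant manifolds of a definite size. These come from writing a map in Shilnikov's cross form \cite{Sh}. The following statement is standard, but we include the proof. Let $D$ be the closed unit ball of $\rr^{m-1}$, let $I$ be a compact interval, and give $\Pi=D\times I$ the norm $\max(|x|,|v|)$.

\begin{prop}\label{prop:cross}
Let $T$ be a diffeomorphism from a neighborhood of $\Pi$ onto an open subset of $\rr^m$. Suppose that a $C^1$ map $\Phi=(X,V)\colon\Pi\to\Int\Pi$ satisfies $\|d\Phi\|\le1/2$ and
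\begin{equation}\label{eq:cross}
T\bigl(x,V(x,w)\bigr)=\bigl(X(x,w),w\bigr)\qquad\text{for all }(x,w)\in\Pi.
\end{equation}
Then the fixed point $z_*$ of $\Phi$ is fixed by $T$, and there are $C^1$ maps $h\colon D\to I$ and $g\colon I\to D$ such that, as $k\to+\infty$,
$$T^k\to z_*\text{ uniformly on }\{v=h(x)\},\qquad T^{-k}\to z_*\text{ uniformly on }\{x=g(v)\},$$
with all these iterates staying in $\Pi$. The maps $h$ and $g$ depend continuously on $\Phi$ in the uniform norm.
\end{prop}

\begin{proof}
The equality $T(z_*)=z_*$ follows from \eqref{eq:cross}. Fix $x_0\in D$. Consider the space of sequences $z_k=(x_{k+1},v_k)\in\Pi$, $k\ge0$, with the supremum metric, and the operator
$$\Psi(z)_k=\Phi(x_k,v_{k+1}).$$
It is a $1/2$-contraction. By \eqref{eq:cross}, its fixed sequence satisfies $T(x_k,v_k)=(x_{k+1},v_{k+1})$. For $k\ge1$ we have
$$\|\Psi(z)_k-z_*\|\le\tfrac12\max\bigl(\|z_{k-1}-z_*\|,\|z_{k+1}-z_*\|\bigr).$$
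So $\Psi$ preserves the nonempty closed set of sequences with $\|z_k-z_*\|\le2^{-k}\diam\Pi$, and the fixed sequence lies in this set. Put $h(x_0)=v_0$.

Since $d\Phi$ is uniformly continuous, $\Psi$ is $C^1$ in $(x_0,z)$, and $h$ is $C^1$ by the implicit function theorem. Changing $\Phi$ by $\eta$ in the uniform norm moves the fixed sequence by at most $2\eta$. To obtain $g$, exchange the two factors of $\Pi$ and replace $T$ by $T^{-1}$.
\end{proof}

Suppose that $z_*$ is a saddle with one expanding multiplier. By uniform convergence, suitable iterates of the two graphs lie in its local stable and unstable manifolds. The dimensions agree, so the graphs are pieces of $W^s(z_*)$ and $W^u(z_*)$.

\section{A sufficient condition for instability}\label{sec:suff}

\begin{prop}[{\cite[\S3]{S}}]\label{prop:suff}
Let $p$ be a saddle of $F$. Assume that every neighborhood of $p$ meets the orbit of a sink, and that $W^u(p)$ meets the basin of a sink. Then $A_M(F)$ is Lyapunov unstable.
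\end{prop}

\begin{proof}
Basins have positive volume, so $A_M(F)$ contains the orbits of all sinks. Being closed, it contains $p$.

Let $z\in W^u(p)$ lie in the basin $B$ of a sink with orbit $\gamma$. Then $z\notin\gamma$, because the backward orbit of $z$ accumulates at $p$. Any forward orbit that enters $B$ converges to $\gamma$. Hence the open set $B\setminus\gamma$ meets no $\omega$-limit set, and by minimality it is disjoint from $A_M(F)$. Thus $M\setminus\{z\}$ is a neighborhood of $A_M(F)$. The points $F^{-k}(z)$ come arbitrarily close to $p$, and the forward orbit of each of them leaves this neighborhood.
\end{proof}

\begin{rem}
The points of $B\setminus\gamma$ are wandering. Therefore Proposition~\ref{prop:suff}, and with it Theorem~\ref{thm:main}, holds for any closed invariant subset of the non-wandering set that contains all sinks. As in \cite{S}, this covers statistical and minimal attractors.
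\end{rem}

\section{Reduction of Theorem~\ref{thm:main} to the capture lemma}\label{sec:reduction}

We state the capture lemma of \cite{S} with one addition, the location of the sink. In this form it supplies both hypotheses of Proposition~\ref{prop:suff}.

\begin{lem}[capture lemma]\label{lem:capture}
Let $p$ be a sectionally dissipative saddle of $F\in\Diff^r(M)$ with a homoclinic tangency, and let $O\subset M$ be an open neighborhood of $p$. Then every neighborhood $\UU$ of $F$ in $\Diff^r(M)$ contains a diffeomorphism $G$ with a sink whose orbit meets $O$ and whose basin meets $W^u(p(G))$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U_k$ be the set of $F\in U$ that have a sink whose orbit passes at distance less than $1/k$ from $p(F)$ and whose basin meets $W^u(p(F))$. This set is open by (F1). It is dense in $U$ by the density of tangencies and Lemma~\ref{lem:capture}. Proposition~\ref{prop:suff} applies to every $F$ in the residual set $\bigcap_kU_k$.
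\end{proof}

\section{Proof of the capture lemma}

\subsection{Model example}

This subsection only explains the choice of scales and is not used in the proof. Suppose that a planar map equals $(x,y)\mapsto(\lambda x,\s y)$ near the saddle, and that the transition along the orbit of tangency is
$$(x,1+u)\mapsto(1+u,\ u^2-x+\mu).$$
Put $\mu=t\s^{-n}$ and $y=\s^{-n}(1+u)$. Then $n$ linear steps followed by the transition give the return map
$$(x,u)\mapsto\bigl(1+u,\ \s^n(u^2-\lambda^nx)+t-1\bigr).$$
The unstable manifold of the saddle contains the axis $x=0$, while returning orbits have $x\approx1$. To connect the two, we want $\lambda^nx$ to be negligible against $u^2$ for all $x\in[0,1]$.

A sink lives at the scale $u\sim\s^{-n}$, where this requires $\lambda\s^2<1$. At the scale $u\sim\s^{-n/2}$ it requires only $\lambda\s<1$. At that scale, for fixed $t<1$, there is a saddle with $u\approx\s^{-n/2}\sqrt{1-t}$. Its Jacobian is $(\lambda\s)^n$, but its expanding multiplier is only of order $\s^{n/2}$. This is the gain in dissipation. Its stable manifold contains almost horizontal curves at heights about $\s^{-n},\s^{-n-1},\s^{-n-2},\dots$, and its unstable manifold folds at height about $t\s^{-n}$. So we expect a new tangency, for example, for some $t$ near $\s^{-2}$.

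\subsection{The return map}\label{sec:return}

Let $p$ be a $\kappa$-dissipative saddle of $F$ with period $\ell$ and with a homoclinic tangency.

\subsubsection*{Preliminary perturbations}

After an arbitrarily $C^r$-small perturbation, we may assume that $F$ is $C^\infty$, that $p$ is non-resonant, and that the tangency is quadratic. We recall the usual argument.

Take a point of tangency $z$ and a closed coordinate ball $Z$ around it that misses the orbit of $p$ and the rest of the orbit of $z$. Approximate $F$ by a $C^\infty$ diffeomorphism $F_1$ for which $p(F_1)$ is non-resonant; this is possible because non-resonant matrices are dense. By (F1), there are points $z^s\in W^s(p(F_1))$ and $z^u\in W^u(p(F_1))$ close to $z$ such that the tangent line at $z^u$ is almost parallel to the tangent hyperplane at $z^s$, and such that $F_1^k(z^s),F_1^{-k}(z^u)\notin Z$ for $k\ge1$. A rigid motion close to the identity takes $z^u$ to $z^s$ and the line into the hyperplane. After adding a small quadratic term if necessary, the resulting contact is quadratic. Cutting this map off with a fixed bump function, we get a diffeomorphism $\phi$ supported in $Z$ and $C^\infty$-close to the identity. Passing from $F_1$ to $\phi\circ F_1$ keeps the germ of the stable manifold at $z^s$ and replaces the germ of the unstable manifold at $z^u$ by its $\phi$-image. So $\phi\circ F_1$ is the required map.

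\subsubsection*{Linearizing coordinates}

By (F3), there are smooth coordinates $(x,y)\in\rr^{m-1}\times\rr$ centered at $p$ in which $F^\ell$ is the linear map
$$L(x,y)=(\Lambda x,\pm\s y).$$
The spectral radius of $\Lambda$ is $\lambda$, and after a linear change of $x$ its Euclidean operator norm satisfies $\|\Lambda\|<1$. Since $\|\Lambda^n\|^{1/n}\to\lambda$, we have
\begin{equation}\label{eq:diss}
\s^{(1+\kappa)n}\|\Lambda^n\|\to0\qquad(n\to\infty).
\end{equation}

The orbit of tangency has points on the $y$-axis arbitrarily close to $p$. So we can rescale $x$ and $y$ in such a way that $q_-=(0,1)$ belongs to this orbit, $F^\ell=L$ on $Q=D\times[-2,2]$, and $F^i(Q)\cap Q=\emptyset$ for $0<i<\ell$. Choose $N\ge1$ such that $q_+=F^N(q_-)=(e,0)$ with $e,\Lambda^{\pm2}e\in\Int D$. Near $q_-$ write
$$F^N(x,1+u)=\bigl(a(x,u),\,b(x,u)\bigr).$$
Since the tangency is quadratic,
\begin{equation}\label{eq:quad}
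a(0,0)=e,\qquad b(0,u)=\beta u^2+O(u^3),\qquad\beta\ne0.
\end{equation}

\subsubsection*{The unfolding}

Fix $c\in(\s^{-1},1)$ and put $R=D\times[-c,c]$. Take an open ball $W\subset Q\setminus R$ around $q_-$ so small that $F^N(W)\subset Q$ and $F^i(W)\cap W=\emptyset$ for $0<i<N$. Let $\phi_\mu$ be the flow of a smooth vector field that is supported in $F^N(W)$ and equals $\partial/\partial y$ near $q_+$. Put
$$F_\mu=F\circ(F^{-N}\circ\phi_\mu\circ F^N).$$
Then $F_\mu\to F$ in $C^\infty$ as $\mu\to0$, and $F_\mu=F$ outside $W$. Therefore
\begin{equation}\label{eq:family}
F_\mu^\ell=L\ \text{ on }R,\qquad F_\mu^N(x,1+u)=\bigl(a(x,u),\,b(x,u)+\mu\bigr)\ \text{ for small }x,u,\mu.
\end{equation}
In particular, $p$ remains a saddle of $F_\mu$, and its unstable manifold contains $\{0\}\times[-c,c]$.

\subsubsection*{Rescaling}

From now on $n$ is even and tends to infinity. Fix a compact interval $I$ centered at $0$, and let $\Pi=D\times I$. Let $\e=\e_n>0$ satisfy
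\begin{equation}\label{eq:scale}
\e\to0,\qquad\e^{-2}\|\Lambda^n\|\to0.
\end{equation}
For $t$ in a bounded set, put
$$\mu=t\s^{-n},\qquad P=F_\mu^{n\ell+N},\qquad H(x,v)=\bigl(x,\ \s^{-n}(1+\e v)\bigr).$$
For large $n$ the sets $L^iH(\Pi)$, $0\le i<n$, lie in $R$, and $L^nH(x,v)=(\Lambda^nx,1+\e v)$. So \eqref{eq:family} gives, on $\Pi$,
\begin{equation}\label{eq:return}
P\circ H=\bigl(a_n,\ \e^2b_n+t\s^{-n}\bigr),\qquad
T:=H^{-1}\circ P\circ H=\Bigl(a_n,\ \frac{\s^n\e^2b_n+t-1}{\e}\Bigr),
\end{equation}
where
$$a_n(x,v)=a(\Lambda^nx,\e v),\qquad b_n(x,v)=\e^{-2}\,b(\Lambda^nx,\e v).$$
These functions do not depend on $t$, and
\begin{equation}\label{eq:limit}
a_n\to e,\qquad b_n\to\beta v^2\qquad\text{in }C^1(\Pi).
\end{equation}
The first limit is clear. For the second, write $b(x,u)=b(0,u)+\langle\theta(x,u),x\rangle$ with $\theta$ smooth. By \eqref{eq:quad}, the first summand contributes $\beta v^2+O(\e)$ to $b_n$. The second contributes $O(\e^{-2}\|\Lambda^n\|)$. Both estimates hold in the $C^1$ norm.

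Finally, the sets $L^{n/2}H(\Pi)$ shrink to $p$. Hence, for any neighborhood $O$ of $p$ and all large $n$,
\begin{equation}\label{eq:near}
\text{the $F_\mu$-orbit of every point of $H(\Pi)$ meets $O$.}
\end{equation}

We apply this construction twice, first with $\e=\s^{-n}$ and then with $\e=\s^{-n/2}$.

\subsection{Extremely dissipative saddles}\label{sec:easy}

\begin{lem}\label{lem:easy}
Lemma~\ref{lem:capture} holds if $p$ is $1$-dissipative.
\end{lem}

\begin{proof}
Take $\e=\s^{-n}$, $t=1$ and $I=\{|v|\le1/(4|\beta|)\}$. Condition \eqref{eq:scale} follows from \eqref{eq:diss} with $\kappa=1$. By \eqref{eq:return} and \eqref{eq:limit}, the map $T=(a_n,b_n)$ converges in $C^1(\Pi)$ to $(x,v)\mapsto(e,\beta v^2)$. The limit sends $\Pi$ into $\Int\Pi$, and its derivative has norm at most $1/2$. So for large $n$ the map $T$ is a contraction of $\Pi$ into $\Int\Pi$. Thus $F_\mu$ has a sink in $H(\Pi)$ whose basin contains $H(\Pi)$. In particular, the basin contains the point $H(0,0)=(0,\s^{-n})\in W^u(p)$. The orbit of the sink meets $O$ by \eqref{eq:near}, and $F_\mu\in\UU$ for large $n$.
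\end{proof}

\subsection{Doubling the dissipation}

\begin{lem}[doubling lemma]\label{lem:double}
Let $p$ be a $\kappa$-dissipative saddle of $F\in\Diff^r(M)$ with a homoclinic tangency, and let $O$ be a neighborhood of $p$. Then every neighborhood of $F$ in $\Diff^r(M)$ contains a diffeomorphism $G$ with a saddle $s$ such that
\begin{itemize}\setlength\itemsep{-0.1em}
\item[(a)] the orbit of $s$ meets $O$;
\item[(b)] $s$ is $2\kappa$-dissipative;
\item[(c)] $W^u(p(G))$ has a transverse intersection with $W^s(s)$;
\item[(d)] $s$ has a homoclinic tangency.
\end{itemize}
\end{lem}

\begin{proof}
Use Section~\ref{sec:return} with $\e=\s^{-n/2}$. Condition \eqref{eq:scale} follows from \eqref{eq:diss}, and \eqref{eq:return} becomes
\begin{equation}\label{eq:coarse}
P\circ H=\bigl(a_n,\ \s^{-n}(b_n+t)\bigr),\qquad T=\bigl(a_n,\ \e^{-1}(b_n+t-1)\bigr).
\end{equation}
Choose $j\in\{2,-2\}$ so that $\tau=\s^j$ satisfies $(1-\tau)/\beta>0$. Let $J$ be a closed interval of positive length, centered at $\tau$ and not containing $1$. For $t\in J$ put
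$$v_t=\sqrt{(1-t)/\beta}>0,$$
and take $I$ large enough to contain all $v_t$ in its interior. All estimates below are uniform in $t\in J$. We show that, for large $n$, properties (a)--(c) hold for $G=F_\mu$ with any $t\in J$, and that (d) holds for some $t\in J$. This suffices, since $\mu=t\s^{-n}\to0$.

\medskip
\emph{The periodic point.}
Given $(x,w)\in\Pi$, the second component of $T(x,v)$ equals $w$ exactly when
$$b_n(x,v)+t-1-\e w=0.$$
By \eqref{eq:limit}, the left side converges in $C^1$, as a function of $(x,v,w)$, to $\beta(v^2-v_t^2)$. The root $v_t$ of the limit is simple. So for large $n$ the implicit function theorem gives a solution $v=V(x,w)$ on all of $\Pi$, which is continuous in $t$ and tends to the constant $v_t$ in $C^1(\Pi)$. Put $X(x,w)=a_n(x,V(x,w))$. Then $\Phi=(X,V)$ satisfies \eqref{eq:cross} and tends in $C^1(\Pi)$ to the constant $(e,v_t)\in\Int\Pi$.

Proposition~\ref{prop:cross} now provides a fixed point $z_*=(e,v_t)+o(1)$ of $T$, together with maps $h_t\colon D\to I$ and $g_t\colon I\to D$ that are continuous in $t$. The point $s=H(z_*)$ is periodic for $F_\mu$, and (a) follows from \eqref{eq:near}.

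\medskip
\emph{Its multipliers.}
Let $\rho_1,\dots,\rho_m$ be the eigenvalues of $dT(z_*)$, in order of non-increasing modulus. By \eqref{eq:coarse} and \eqref{eq:limit},
$$\|dT(z_*)\|=O(\e^{-1}),\qquad\tr dT(z_*)=\e^{-1}\bigl(2\beta v_t+o(1)\bigr).$$
Hence $|\rho_1|=O(\s^{n/2})$ and $|\rho_1|\to\infty$. The matrix $dT(z_*)$ is conjugate to $dP(s)=dF_\mu^N\cdot L^n$, whose first factor is bounded. The product $\rho_1\rho_2$ is an eigenvalue of the second exterior power of $dP(s)$, and $\|\wedge^2L^n\|=\s^n\|\Lambda^n\|$. Therefore
$$|\rho_2|\,|\rho_1|^{1+2\kappa}=|\rho_1\rho_2|\cdot|\rho_1|^{2\kappa}=O\bigl(\s^n\|\Lambda^n\|\cdot\s^{\kappa n}\bigr),$$
which tends to $0$ by \eqref{eq:diss}. So for large $n$ the point $s$ is a hyperbolic saddle with one expanding multiplier, and (b) holds.

\medskip
\emph{The connection with $p$.}
The stable manifold of $s$ contains the $H$-image of the graph of $h_t$, that is, the disk
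$$S=\bigl\{y=\s^{-n}(1+\e h_t(x)),\ x\in D\bigr\}.$$
This is a $C^1$ graph over all of $D$, so it crosses the segment $\{0\}\times[-c,c]\subset W^u(p)$ transversally. This proves (c).

\medskip
\emph{The new tangency.}
Fix an open ball $D'$ around $e$ such that $D'$ and $\Lambda^{-j}D'$ lie in $\Int D$. The part of $L^j(S)$ over $D'$ is
$$S'=\bigl\{y=\s^{-n}\tau\,(1+\e h_t(\Lambda^{-j}x)),\ x\in D'\bigr\}.$$
For large $n$, both $S$ and $S'$ lie in $D\times[-c/\s,c/\s]$, where $F_\mu^{2\ell}=L^2$. Hence $S'\subset W^s(s)$ for either sign of $j$.

The unstable manifold of $s$ contains the regular $C^1$ curve
$$\Gamma(v)=P\circ H(g_t(v),v),\qquad v\in I.$$
By \eqref{eq:coarse} and \eqref{eq:limit}, the $x$-coordinate of $\Gamma(v)$ lies in $D'$ for large $n$. The signed height of $\Gamma(v)$ above $S'$ is $\s^{-n}d_t(v)$, where
$$d_t(v)=b_n+t-\tau\bigl(1+\e h_t(\Lambda^{-j}a_n)\bigr)$$
and $a_n$, $b_n$ are evaluated at $(g_t(v),v)$. Since $h_t$ takes values in the fixed interval $I$, \eqref{eq:limit} gives
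\begin{equation}\label{eq:height}
\frac{d_t(v)}{\beta}=v^2+\frac{t-\tau}{\beta}+o(1)\qquad\text{uniformly in }(t,v)\in J\times I.
\end{equation}
Thus, for large $n$, the continuous function $t\mapsto\min_{v\in I}\bigl(d_t(v)/\beta\bigr)$ has opposite signs at the two ends of $J$, and it vanishes at some $t\in J$. By \eqref{eq:height}, the values of $d_t/\beta$ at the ends of $I$ exceed its value at $0$, so the minimum is attained at an interior point $\bar v$. Then $d_t(\bar v)=d_t'(\bar v)=0$, which means that $\Gamma$ is tangent to $S'$ at $\Gamma(\bar v)$. This proves (d).
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Lemma~\ref{lem:capture}]
We prove the lemma for $2^{-k}$-dissipative saddles by induction on $k$. The case $k=0$ is Lemma~\ref{lem:easy}.

Let $k\ge1$. We may assume that $\UU$ is open and that the continuation of $p$ is defined on it. Lemma~\ref{lem:double} gives $G_1\in\UU$ with a $2^{-(k-1)}$-dissipative saddle $s$ that has a homoclinic tangency. By (a), we may replace $s$ by a point of its orbit that lies in $O$. By (c) and (F1), there is a neighborhood $\UU_1\subset\UU$ of $G_1$ such that $W^u(p(G))$ has a transverse intersection with $W^s(s(G))$ for every $G\in\UU_1$.

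Apply the induction hypothesis to $G_1$, $s$, $O$ and $\UU_1$. It yields $G\in\UU_1$ with a sink whose orbit meets $O$ and whose basin meets $W^u(s(G))$. By (F2), $W^u(s(G))\subset\overline{W^u(p(G))}$. The basin is open, so it meets $W^u(p(G))$ as well.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
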